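\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}\newcommand{\BG}{\mathbb G}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\dlog}{\operatorname{dlog}}
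\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Excellent Frobenius lifts and linearity on ordinary Calabi--Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Fu: if the canonical lift of an ordinary Calabi--Yau variety, in the sense of Brantner and Taelman, belongs to a one-parameter family with a Laurent model, then its parameter is the fixed point of the excellent Frobenius lift of Beukers and Vlasenko. For a projective family over $\BQ$ and almost all $p$, we show that the canonical lift belongs to the family automatically, and that the family is a formal subtorus in Serre--Tate coordinates. In both situations we also prove Fu's comparison of obstructions modulo $p^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Canonical lifts and excellent lifts}

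The Serre--Tate canonical lift of an ordinary elliptic curve has two descriptions. It is the unit of a formal torus, namely the deformation space. It is also the fixed point of a distinguished lift of Frobenius on the ordinary locus of the modular curve, which Dwork called excellent.

Both descriptions have been extended to Calabi--Yau varieties, by unrelated methods. Achinger and Zdanowicz \cite{AZ} constructed a canonical lift modulo $p^2$ from a Frobenius splitting. Brantner and Taelman \cite{BT} used derived deformation theory to construct a group structure on the deformation space, and hence a canonical lift over the Witt vectors. Beukers and Vlasenko \cite{BV} constructed excellent lifts for the hypersurfaces $1-Tg(x)=0$ in a torus, where $g$ is a completely symmetric Laurent polynomial. Their tool is the Cartier operator on Laurent expansions, and no compactification appears in their work.

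Fu \cite{Fu} conjectured that the two theories single out the same lift. She proved the comparison modulo $p^2$ on the residue disc of the point $-1/7$ of the Hulek--Verrill family, assuming a modularity conjecture of Dummigan. She also gave a cohomological criterion for a parameter to be a fixed point. Earlier, Grabowski \cite{Gra} had shown that the canonical lift modulo $p^2$ of a Dwork hypersurface is a Dwork hypersurface. Here we make the comparison to all orders, in every dimension.

\subsection{The comparison}

Let $p$ be an odd prime, $k$ an algebraic closure of $\BF_p$, $W=W(k)$, and $F$ the Frobenius of $W$.

\begin{asmp}\label{setup}
We are given the following data.
\begin{itemize}
\item[(1)] A smooth affine curve $S$ over $\BZ_p$ with nonempty connected special fiber $S_0$. We write $R$ for the $p$-adic completion of $\cO(S)$.
\item[(2)] A smooth proper family $\cX\to S$ with geometrically connected fibers of dimension $d\geq1$ and locally free Hodge cohomology, and a generator $\omega$ of $\Omega^d_{\cX/S}$.
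\item[(3)] A Laurent model $f$ of $(\cX,\omega)$, see Definition \ref{model}. For example, $\cX$ may be birational to $\{f=0\}$ along the special fiber, with $\omega$ the residue form. The hypersurface may be singular, in the torus and at infinity.
\item[(4)] A lift of Frobenius $\sigma$ on $R$ that is excellent for $f$, see Definition \ref{exc}.
\end{itemize}
\end{asmp}

Every $\bar t\in S(k)$ has a unique lift $t_\sigma:R\to W$ with $t_\sigma\circ\sigma=F\circ t_\sigma$. We call it the \emph{excellent point} above $\bar t$. If $\bar t\in S(\BF_p)$, it is the unique fixed point of $\sigma$ in $S(\BZ_p)$ above $\bar t$.

The fiber $X=\cX_{\bar t}$ is \emph{$2$-ordinary}, in the sense of Bloch and Kato, if the sheaves $B\Omega^1_X$ and $B\Omega^2_X$ of exact forms have no cohomology. It then has a canonical lift over $W$ by \cite[Theorem B]{BT}. We say that the family is \emph{immersive} at $\bar t$ if its Kodaira--Spencer class in $H^1(X,T_X)$ is nonzero. In this setting, Fu's conjecture on the canonical formal lift reads as follows.

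\begin{conj}[{\cite[\S1]{Fu}}]\label{Fuconj}
Let $f=1-Tg$ with $g$ completely symmetric. Let $\bar t\in S(\BF_p)$ be a point with $2$-ordinary fiber at which the family is immersive. Assume that the canonical lift is a member of the family. Then a point $t\in S(\BZ_p)$ above $\bar t$ is fixed by $\sigma$ if and only if $\cX_t$ is the canonical lift.
\end{conj}

Our first result requires neither the symmetry of $f$ nor the rationality of $\bar t$.

\begin{thm}\label{main}
Under Assumption \ref{setup}, let $\bar t\in S(k)$ be a point with $2$-ordinary fiber at which the family is immersive. If $t\in S(W)$ lies above $\bar t$ and $\cX_t$ is the canonical lift, then $t=t_\sigma$. In particular, Conjecture \ref{Fuconj} holds.
\end{thm}

\begin{cor}\label{attractor}
Let $\bar t$ be as in Theorem \ref{main}, and let $t\in S(W)$ lie above $\bar t$. Assume that $\omega_t$ belongs to a sub-$F$-isocrystal of $H^d_\cris(X/W)[1/p]$ in which the slope $d-1$ does not occur. Then $\cX_t$ is the canonical lift, and $t=t_\sigma$.
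\end{cor}

For $d\geq 2$, this applies to the factors of rank two and slopes $0,d$ which motivate \cite{Fu}. There, the fixed point property is deduced from an additional comparison map between the Dwork crystal and the cohomology of $X$.

\subsection{Linearity}

Conjecture \ref{Fuconj} assumes that the canonical lift stays in the family. This is a real condition when $\dim H^1(X,T_X)>1$; for the analogous question about Jacobians, see Dwork and Ogus \cite{DO}. We remove it for almost all primes. The Serre--Tate coordinates used below are defined in \S\ref{coords}.

\begin{thm}\label{linear}
Consider a smooth projective Calabi--Yau family with a Laurent model, over a smooth affine curve $\mathbf S/\BZ[1/N]$ with geometrically connected fibers. For all but finitely many $p$, the following holds. Let $S\subset\mathbf S_{\BZ_p}$ be an affine open subscheme with an excellent lift $\sigma$, and let $\bar t\in S(k)$ have $2$-ordinary fiber.

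(1) The fiber at $t_\sigma$ is the canonical lift.

(2) If the family is immersive at $\bar t$, then the Serre--Tate coordinates identify the residue disc of $\bar t$ with a formal subtorus, and $\sigma(q)=q^p$ for each of these coordinates $q$.
\end{thm}

Fu has a second conjecture, which compares two obstructions modulo $p^2$. Let $f=1-Tg$ with $g$ completely symmetric, where $T$ is an invertible \'etale coordinate on $S$, and put $\theta=T\,d/dT$. For $t\in S(\BZ_p)$, the Dwork obstruction is $\lambda_1(t)/p$ modulo $p$. Here $\lambda_1(t)$ is the coefficient of $\theta(1/f)$ in the Cartier image of $1/f$, see Section \ref{obstructions}. The crystalline obstruction of Achinger and Zdanowicz sends $x\in\Fil^1$ to the class of $\varphi(x)/p$ in $H^d(X,\cO_X)$, where $\varphi$ is the crystalline Frobenius. The conjecture is that they correspond under the Kodaira--Spencer map and duality.

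\begin{thm}\label{modp2}
In this situation, let $\bar t\in S(\BF_p)$ have $2$-ordinary fiber. Assume that the fiber at $t_\sigma$ is the canonical lift, as in the conclusions of Theorems \ref{main} and \ref{linear}. Then for every $t\in S(\BZ_p)$ above $\bar t$ and every $x\in\Fil^1H^d_\dR(\cX_t/\BZ_p)$,
$$\pair{\omega_t}{\varphi x}\equiv\lambda_1(t)\,\pair{(\nabla_\theta\omega)_t}{x}\pmod{p^2}.$$
\end{thm}

Fu states this second conjecture under weaker hypotheses: the fiber need only be $1$-ordinary, and only its lift modulo $p^2$ need lie in the family. We do not prove it in that generality.

\subsection{Structure and strategy}

In Section \ref{excellent}, we map the Dwork module to the rigid cohomology of an open subvariety of $X$. At an excellent point, this gives a Frobenius identity for the periods of $\omega$ along compactly supported classes of small slope. The use of a bounded, Cartier-equivariant map to control slopes comes from \cite{Fu}. Passing to an open subvariety makes such a map available with no hypothesis on singularities. However, it loses the classes supported on divisors, and these can have the slope that matters.

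In Section \ref{ST}, we recall the Serre--Tate coordinates and characterize the canonical lift by them. We show that a single nonconstant coordinate with $\sigma(q)=q^p$ determines the excellent point.

In Section \ref{identity}, we deal with the lost classes by working over the whole base. By purity, the irreducible constituent of the Gauss--Manin $F$-isocrystal that contains the slope $0$ is a direct summand. It consists of compactly supported classes at almost all points, and it carries a nonconstant coordinate. The Frobenius identity then spreads from the excellent points to the whole base. This passage from a dense set of canonical points to linearity follows the pattern of Moonen \cite{Moo}. Theorems \ref{main} and \ref{linear} are proved at the end of that section.

Theorem \ref{modp2} is proved in Section \ref{obstructions}. The appendix contains two lemmas on rigid cohomology.

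\section{Excellent lifts}\label{excellent}

\subsection{The Cartier operator}

Put $n=d+1$. Let $f\in\cO(S)[x_1^{\pm1},\dots,x_n^{\pm1}]$ have Newton polytope $\Delta$, with invertible coefficients at the vertices. Let $A_f$ be the $p$-adic completion of $R[x^{\pm1},1/f]$. Let $M_f\subset A_f$ be the set of sums $\sum c_i\eta_i$, where $c_i\in R$ tends to $0$ and each $\eta_i$ has the form
\begin{equation}\label{gens}
(m-1)!\,x^u/f^m,\qquad m\geq1,\quad u\in m\Delta\cap\BZ^n.
\end{equation}

Let $\sigma$ be a lift of Frobenius on $R$. Since $f^\sigma(x^p)\equiv f^p$ modulo $p$, the substitution $x\mapsto x^p$ defines an $R$-algebra map $A_{f^\sigma}\to A_f$. It makes $A_f$ free with basis $x^u$, $0\leq u_i<p$. The Cartier operator $\cC:A_f\to A_{f^\sigma}$ takes the coefficient of $x^0$ in this basis. On Laurent expansions, it is $\sum c_ux^u\mapsto\sum c_{pu}x^u$.

\begin{defn}\label{exc}
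We call $\sigma$ \emph{excellent} for $f$ if there is $\lambda\in R^\times$ such that $\eta=\cC(1/f)-\lambda/f^\sigma$ satisfies
$$\cC^j\eta\in p^{2j}M_{f^{\sigma^{j+1}}}\qquad\text{for all }j\geq0.$$
\end{defn}

Let us recall where such lifts come from. Let $g$ be an integral Laurent polynomial with reflexive Newton polytope. It is \emph{completely symmetric} if the nonzero lattice points of the polytope are its vertices, and a finite group of monomial substitutions preserving $g$ permutes them transitively. Assume that $p$ divides neither the order of this group, nor the vertex coefficient of $g$, nor the index of the lattice spanned by the vertices. Let $f=1-Tg$.

Beukers and Vlasenko consider a complete module $CY(g)$, built from invariant combinations of the elements \eqref{gens} with $u$ in the interior of $m\Delta$. Let $\cF_2$ be the submodule on which $\cC^j$ is divisible by $p^{2j}$ for all $j$. On the locus where their first two Hasse--Witt determinants are invertible, $CY(g)/\cF_2$ is free on $1/f$ and $\theta(1/f)$, and there is a unique $\sigma$ with
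\begin{equation}\label{BVexc}
\cC(1/f)\equiv\lambda/f^\sigma\pmod{\cF_2}
\end{equation}
for a unit $\lambda$. See \cite[Corollary 5.9, Theorem 7.3]{BV} and the summary in \cite[\S2.2]{Fu}. This $\sigma$ extends uniquely to completed \'etale algebras, and it is excellent in the sense of Definition \ref{exc}. In the completely symmetric case we always take $S$ over this locus, with this $\sigma$.

\subsection{Laurent models}\label{models}

Let $Z\subset\BG_{m,S}^n$ be the hypersurface $f=0$. On its smooth locus over $S$, let $\omega_f$ be the Poincar\'e residue of $f^{-1}\dlog x_1\wedge\dots\wedge\dlog x_n$.

\begin{defn}\label{model}
We call $f$ a \emph{Laurent model} of $(\cX,\omega)$ if there are \'etale $S$-morphisms $a:Y\to\cX$ and $b:Y\to Z$ with $Y_{\BF_p}\neq\emptyset$ and $a^*\omega=b^*\omega_f$. Over $\BZ[1/N]$ we require $Y\neq\emptyset$ instead.
\end{defn}

This includes birational models, as well as their generically \'etale covers and quotients. After shrinking $Y$, we may assume that $Y$ is affine and that $b$ factors through the smooth affine $S$-scheme $Z'=Z\cap\{\partial f/\partial x_i\neq0\}$ for some $i$.

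Let $X=\cX_{\bar t}$. We call a dense open subset $X^\circ\subset X$ \emph{good} if $Y_{\bar t}\to X$ is finite and surjective over $X^\circ$.

\subsection{Periods at an excellent point}

For $t\in S(W)$ above $\bar t$, we identify $H^d_\dR(\cX_t/W)$ with $H^d_\cris(X/W)$. The cup product satisfies $\pair{\varphi x}{\varphi y}=p^dF\pair xy$.

\begin{prop}\label{point}
Let $t=t_\sigma$, and let $X^\circ\subset X$ be good. Let $e\in H^d_\rig(X)$ have slopes $<2$ and lie in the image of $H^d_{\rig,c}(X^\circ)$. Then
\begin{equation}\label{pointid}
\pair{\omega_t}{\varphi e}=\lambda(t)\,F\pair{\omega_t}{e}.
\end{equation}
\end{prop}

\begin{proof}
Since $t$ is excellent, $f^{\sigma^j}$ specializes at $t$ to $F^j(f_t)$. So $\psi=F^{-1}\circ\cC$ is an endomorphism of $A_{f_t}$. Put $\mu=F^{-1}(\lambda(t))$ and $\eta=\psi(1/f_t)-\mu/f_t$. Definition \ref{exc} gives
\begin{equation}\label{div}
\psi^j\eta\in p^{2j}M_{f_t}\qquad\text{for all }j\geq0.
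\end{equation}

First, we pass to the cohomology of $U=\BG_{m,k}^n\setminus Z_{\bar t}$. For $\rho\in p^\BQ$ with $\rho>1$, let $B_\rho$ be the algebra of the affinoid $\{|x_i^{\pm1}|\leq\rho,\ |f_t|\geq\rho^{-1}\}$ over $W[1/p]$. On it, the element \eqref{gens} has norm at most $|(m-1)!|\rho^{cm}$, where $c$ depends only on $\Delta$. Hence $M_{f_t}$ comes from a bounded subset of $B_\rho$ if $\rho^c<p^{1/(p-1)}$. By Lemma \ref{bounded}, the map
$$h\mapsto[h\dlog x_1\wedge\dots\wedge\dlog x_n]$$
sends $M_{f_t}$ to a bounded subset of $H^n_\rig(U)$.

On the dagger algebra $\varinjlim B_\rho$, the operator $\psi$ is Dwork's left inverse of the Frobenius lift $x\mapsto x^p$. It induces $p^n\varphi^{-1}$ on $H^n_\rig(U)$, see \cite[\S3]{vdP}. By \eqref{div}, the sequence $p^{(n-2)j}\varphi^{-j}[\eta]$ is bounded. So $[\eta]$ has slopes $\leq n-2$.

Second, we apply the residue map $H^n_\rig(U)\to H^d_\rig(Z'_{\bar t})(-1)$ of the Gysin sequence \cite{Mon}, and pull back to $Y_{\bar t}$. These maps commute with Frobenius, and they send $[1/f_t]$ to $b^*\omega_f=a^*\omega_t$. Put
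$$\xi=p^d\varphi^{-1}\omega_t-\mu\,\omega_t\in H^d_\rig(X).$$
Then $a^*\xi$ is the image of $[\eta]$, so it has slopes $\leq n-3=d-2$. Pullback by a finite \'etale surjection is injective on rigid cohomology. Thus $\xi|_{X^\circ}$ has slopes $\leq d-2$.

Finally, by the Dieudonn\'e--Manin theorem, $e$ lifts to a class $e'\in H^d_{\rig,c}(X^\circ)$ of slopes $<2$. Poincar\'e duality pairs the slope $\alpha$ only with the slope $d-\alpha$. Hence $\pair\xi e=\pair{\xi|_{X^\circ}}{e'}=0$. Applying $F$ gives \eqref{pointid}.
\end{proof}

\section{Serre--Tate coordinates}\label{ST}

From now on, we fix $\bar t\in S(k)$ such that $X=\cX_{\bar t}$ is $2$-ordinary.

\subsection{The slopes $0$ and $1$}\label{slopes}

Let $H=H^d_\dR(\cX/S)\otimes R$, with its connection $\nabla$ and its $\sigma$-linear Frobenius $\varphi$. The Hodge cohomology is locally free and $S$ is flat over $\BZ_p$, so the Hodge spectral sequence degenerates and the de Rham cohomology is locally free. We have $\Fil^1H=\omega^\perp$. The theorem of Mazur and Ogus \cite[\S8]{BO} applies: the reduction modulo $p$ of $\varphi^{-1}(p^iH^d_\cris(X/W))$ is $\Fil^i$, and the divided Frobenii recover the conjugate filtration.

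The cone of $\tau_{\leq i-1}\Omega_X^\bullet\to\Omega_X^{\leq i-1}$ is a shift of $B\Omega_X^i$. So $2$-ordinarity makes the Hodge and conjugate filtrations opposite at their first two steps. Hence the Newton and Hodge polygons agree in the slopes $0$ and $1$. By \cite[Theorem 1.6.1]{Kat},
\begin{equation}\label{NH}
H^d_\cris(X/W)=We_0\oplus(\Lambda\otimes_{\BZ_p}W)\oplus H_{\geq2},
\end{equation}
where $\varphi e_0=e_0$, $\Lambda=\{e:\varphi e=pe\}$, and $\varphi H_{\geq2}\subset p^2H_{\geq2}$. Modulo $p$, the last two summands form $\Fil^1$ and the last one is $\Fil^2$. In particular,
\begin{equation}\label{gr1}
\Lambda\otimes k\simeq H^{d-1}(X,\Omega^1_X).
\end{equation}

The agreement of the polygons is an open condition. We shrink $S$ so that it holds at every point of $S_0$. By \cite[Theorem 2.4.2]{Kat}, there are sub-$F$-crystals $P_0\subset P\subset H$, locally direct summands, whose fibers are the parts of slope $0$ and of slopes $\leq1$. Both $(P_0,\varphi)$ and $(P/P_0,\varphi/p)$ are unit-root crystals.

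\subsection{Coordinates}\label{coords}

The following construction is that of Deligne and Illusie \cite{Del}. Let $A=W[[s]]$ be the completed local ring of $S_W$ at $\bar t$, with $s$ vanishing at $t_\sigma$. Then $\sigma$ extends $F$-semilinearly to $A$, and
\begin{equation}\label{sigmas}
\sigma(s)=s^p+ps\,h(s)\qquad\text{for some }h\in A.
\end{equation}
It also acts on the ring $\cO$ of power series over $W[1/p]$ that converge on the open unit disc.

By Dwork's trick, every $e\in H^d_\cris(X/W)[1/p]$ extends to a horizontal section $\wt e$ of $H\otimes\cO$, and $\varphi\wt e=\wt{\varphi e}$. Unit-root crystals over $A$ are constant. So $\wt e_0$ generates $P_0\otimes A$, and $\pair\omega{\wt e_0}\in A^\times$. For $e\in\Lambda$, define
$$\ell_e=\pair\omega{\wt e}/\pair\omega{\wt e_0}\in\cO.$$
For $t\in S(W)$ above $\bar t$, we have $\ell_e(t)=0$ if and only if $e\in\Fil^1H^d_\dR(\cX_t/W)$.

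\begin{lem}\label{q}
Let $e\in\Lambda$.

(1) We have $\wt e=\ell_e\wt e_0+b_e$ with $b_e\in(P\cap\Fil^1H)\otimes A$.

(2) We have $q_e:=\exp(\ell_e)\in1+(p,s)A$.

(3) If the family is immersive at $\bar t$, then $\ell_e'(0)$ is a unit for some $e\in\Lambda$. For such $e$, we have $A=W[[q_e-1]]$ and $\ell_e\notin A[1/p]$.
\end{lem}

\begin{proof}
(1) We have $P=P_0\oplus(P\cap\Fil^1H)$, and $P/P_0$ is constant over $A$. So the image of $\wt e$ in $(P/P_0)\otimes\cO$ is defined over $A$. Let $b_e$ be its lift to $(P\cap\Fil^1H)\otimes A$. Then $\wt e-b_e$ is a multiple of $\wt e_0$, and pairing with $\omega$ gives the factor.

(2) For this part, use the Frobenius structure attached to the lift $\sigma_0(s)=s^p$. The equation $\varphi\wt e=p\wt e$ becomes
$$(\sigma_0(\ell_e)-p\ell_e)\,\wt e_0=pb_e-\varphi b_e.$$
Since $\varphi(\Fil^1)$ is divisible by $p$, we get $\sigma_0(\ell_e)-p\ell_e\in pA$. At $s=0$, this gives $\ell_e(0)\in pW$. The Dieudonn\'e--Dwork lemma gives $\exp(\ell_e-\ell_e(0))\in1+sA$. Since $p$ is odd, (2) follows.

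(3) Modulo $p$, we have $\ell'_e(0)\equiv\pair{\nabla_{d/ds}\omega}{e}/\pair\omega{e_0}$. The image of $\nabla_{d/ds}\omega$ in $H^1(X,\Omega^{d-1}_X)$ is the contraction of $\omega$ with the Kodaira--Spencer class, so it is nonzero. By \eqref{gr1} and Serre duality, $\ell'_e(0)$ is a unit for some $e$. Then $q_e-1$ is a coordinate on the disc. So $\ell_e=\log q_e$ has infinitely many zeros on the open disc, while a nonzero element of $A[1/p]$ has finitely many.
\end{proof}

We call the $q_e$ the \emph{Serre--Tate coordinates}. They define a morphism from the residue disc to the formal torus $\Hom(\Lambda,\widehat\BG_m)$.

\subsection{The canonical lift}

Let $\cY$ be a formal lift of $X$ over $W$, and $\cY_r$ its reduction modulo $p^r$. Let $\BZ_p(1)$ denote the derived $p$-completion of $\BG_m[-1]$ on the \'etale site. The sequence
$$1\to1+p\cO_{\cY_r}\to\cO_{\cY_r}^\times\to\cO_X^\times\to1$$
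has a boundary map
$$\partial_r:H^d(X,\BZ_p(1))\to H^d(X,1+p\cO_{\cY_r}).$$
The period map of \cite{BT} is built from the boundary of this sequence in top degree, and the canonical lift is the lift with trivial period \cite[Theorem B, Definition 8.31]{BT}. We use only the following consequence of that construction:
\begin{equation}\label{BTprop}
\text{for the canonical lift, $\partial_r=0$ for all $r$.}
\end{equation}

\begin{lem}\label{can}
Let $t\in S(W)$ lie above $\bar t$. Then $\cX_t$ is the canonical lift if and only if $\ell_e(t)=0$ for all $e\in\Lambda$.
\end{lem}

\begin{proof}
Write $\cX_r$ for $\cX_t$ modulo $p^r$. The crystalline Chern class maps $H^d(X,\BZ_p(1))$ onto $\Lambda$. Indeed, $R\Gamma(X,\BZ_p(1))$ is the fiber of $\varphi/p-1$ on the first Nygaard step of crystalline cohomology (cf.\ \cite[II.5]{Ill}). An element of $\Lambda$ lifts to that step because it vanishes in $H^d(X,\cO_X)$. The lift is killed by $\varphi/p-1$ because $H^d_\cris(X/W)$ has no torsion.

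The Chern class is the boundary $\cO_X^\times[-1]\to1+\mathcal J$ on the crystalline site, followed by the logarithm; here $\mathcal J$ is the divided power ideal. Evaluate it on the thickening $X\subset\cX_r$, as in \cite[\S3]{BO2}. We find that the composite
$$H^d(X,\BZ_p(1))\to H^d_\dR(\cX_r)\to H^d(X,\cO_{\cX_r})$$
is $\pm\log\circ\,\partial_r$. The logarithm identifies $1+p\cO_{\cX_r}$ with $p\cO_{\cX_r}$. The map $H^d(p\cO_{\cX_r})\to H^d(\cO_{\cX_r})$ is injective because the Hodge cohomology is free. Thus all $\ell_e(t)$ vanish if and only if all $\partial_r$ vanish for $\cX_t$. With \eqref{BTprop}, this proves the ``only if'' part.

Conversely, assume that all $\partial_r$ vanish for $\cX_t$, and let $\cY$ be the canonical lift. We show that an isomorphism of lifts $\cX_r\simeq\cY_r$ extends to level $r+1$. The two lifts $\cX_{r+1}$ and $\cY_{r+1}$ of $\cX_r$ differ by a class $\zeta\in H^1(X,T_X)$.

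Let $e\in H^d(X,\BZ_p(1))$. It lifts to both $\cX_{r+1}$ and $\cY_{r+1}$. The restrictions of the two lifts to $\cX_r$ differ by an element of $H^{d-1}(1+p\cO_{\cX_r})$. The logarithm and division by $p$ identify the map
$$H^{d-1}(1+p\cO_{\cY_{r+1}})\to H^{d-1}(1+p\cO_{\cX_r})$$
with $H^{d-1}(\cO_{\cX_r})\to H^{d-1}(\cO_{\cX_{r-1}})$, which is surjective. So we may assume that the two restrictions agree.

The obstructions to extending this common class to $\cX_{r+1}$ and to $\cY_{r+1}$ both vanish. Their difference is $\pm\zeta\cup\dlog e\in H^d(X,\cO_X)$, because changing a local isomorphism by a derivation $D$ multiplies a unit $u$ by $1+p^rD(u)/u$. By \eqref{gr1}, the classes $\dlog e$ span $H^{d-1}(X,\Omega^1_X)$. Serre duality gives $\zeta=0$, as required.
\end{proof}

\subsection{Frobenius and linearity}

\begin{lem}\label{rigid}
Let $\ell\in\cO$ be nonzero with $\sigma(\ell)=p\ell$.

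(1) The only zero of $\ell$ in $pW$ is $s=0$, and it is a simple zero.

(2) Every solution of the same equation in $\cO$ lies in $\BQ_p\ell$.
\end{lem}

\begin{proof}
Since $F(\ell(0))=p\ell(0)$, we have $\ell(0)=0$. Let $cs^m$ be the lowest term of $\ell$. By \eqref{sigmas}, $F(c)(ph(0))^m=pc$. Comparing valuations, we get $m=1$ and $h(0)\in W^\times$.

Let $z\in pW$ be nonzero, and put $z'=F^{-1}(z^p+pz\,h(z))$. Then $F(\ell(z'))=p\ell(z)$. Since $p\geq3$, we have $|z'|=|pz|$. If $\ell(z)=0$, iteration gives infinitely many zeros of $\ell$ tending to $0$, which is impossible. This proves (1).

The linear coefficient of any solution satisfies $F(c)h(0)=c$, and this determines $c$ up to a factor in $\BQ_p$. A solution without linear term is zero by (1). This proves (2).
\end{proof}

\section{The Frobenius identity}\label{identity}

\subsection{From excellent points to the base}

\begin{prop}\label{spread}
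Let $Q$ be a direct summand of the $F$-isocrystal $P[1/p]$ that contains $P_0$. Assume that for infinitely many excellent points $t$, the identity \eqref{pointid} holds for all $e\in Q_t$. Then
\begin{equation}\label{globalid}
\pair\omega{\varphi e}=\lambda\,\sigma\pair\omega e\qquad\text{for all }e\in Q.
\end{equation}
Moreover, on the residue disc of $\bar t$, we have $\sigma(\ell_e)=p\ell_e$ for all $e\in\Lambda\cap Q_{\bar t}$.
\end{prop}

\begin{proof}
For $e\in Q$, the difference of the two sides of \eqref{globalid} is an element of $R[1/p]$. At an excellent point, $\sigma$ specializes to $F$ and $\varphi$ to the crystalline Frobenius. So this element vanishes at points in infinitely many residue discs. If it were nonzero, we could scale it to be integral and nonzero modulo $p$. Its reduction would then have infinitely many zeros on the integral curve $S_0$. Thus \eqref{globalid} holds.

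Both sides are $\sigma$-linear in $e$, so the identity holds on $Q\otimes\cO$. For $e\in\Lambda\cap Q_{\bar t}$, apply it to $\wt e$ and to $\wt e_0$:
$$p\pair\omega{\wt e}=\lambda\,\sigma\pair\omega{\wt e},\qquad \pair\omega{\wt e_0}=\lambda\,\sigma\pair\omega{\wt e_0}.$$
Dividing gives the last assertion.
\end{proof}

\subsection{The constituent of slope zero}

We use the following facts about a smooth curve over a finite field.
\begin{itemize}
\item[(a)] The relative crystalline cohomology of a smooth proper family is an overconvergent $F$-isocrystal \cite{MT}. It is pointwise pure \cite{KM,CLS}.
\item[(b)] A pure overconvergent $F$-isocrystal is semisimple as an overconvergent isocrystal, that is, after forgetting Frobenius \cite[\S4.3]{AC}.
\item[(c)] The functor from overconvergent to convergent $F$-isocrystals is fully faithful \cite{Ked1}.
\item[(d)] An irreducible overconvergent $F$-isocrystal stays irreducible on a dense open subset \cite[\S5]{Ked2}.
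\end{itemize}

By (a), $H[1/p]$ comes from an overconvergent $F$-isocrystal $H^\dagger$ on $S_0$. The slope $0$ has multiplicity one in it. So exactly one Jordan--H\"older constituent $G$ of $H^\dagger$ has $0$ among its generic slopes, and $G$ occurs once.

\begin{lem}\label{split}
There is a decomposition $H^\dagger=G\oplus G'$ of overconvergent $F$-isocrystals. The fibers of $G'$ have no slope $0$.
\end{lem}

\begin{proof}
Write $G=H_1/H_2$ with $H_2\subset H_1\subset H^\dagger$. By (b), $H_1\to G$ has a horizontal section $j$. Frobenius acts $\BQ_p$-linearly on the finite dimensional space $\Hom_\nabla(G,H_2)$ of horizontal maps. It has no nonzero fixed vector, since $G$ is not a constituent of $H_2$. So $\varphi-1$ is bijective on this space. As $\varphi(j)-j$ belongs to it, we can correct $j$ to a section that commutes with Frobenius. Thus $G\subset H^\dagger$.

The same argument with $\Hom_\nabla(H^\dagger/G,G)$ gives a retraction $H^\dagger\to G$. Let $G'$ be its kernel. Its generic slopes are positive, and the smallest slope does not decrease under specialization.
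\end{proof}

\begin{lem}\label{support}
For all but finitely many $\bar u\in S(k)$, there is a good open subset $X^\circ\subset\cX_{\bar u}$ such that $G_{\bar u}$ lies in the image of $H^d_{\rig,c}(X^\circ)$.
\end{lem}

\begin{proof}
The \'etale morphism $Y_{\BF_p}\to\cX_{\BF_p}$ is finite and surjective over a dense open subset. Let $D$ be its complement. For almost all $\bar u$, the open subset $\cX_{\bar u}\setminus D_{\bar u}$ is good.

Apply de Jong's theorem on alterations \cite{dJ} to the components of the geometric generic fiber of $D$, and spread out. We obtain a dense open $V\subset S_0$, a finite surjection $\nu:V'\to V$ of smooth curves, and a smooth projective $V'$-scheme $\cD$ of relative dimension $\leq d-1$ that surjects onto $D\times_{S_0}V'$. Let $\cE$ be the $d$-th relative cohomology of $\cD$. It is overconvergent by (a). By Poincar\'e duality, its slopes are at least $d-(d-1)=1$.

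Claim: the restriction map $\nu^*G\to\cE$ is zero. After shrinking $V$, the map $\nu$ is the composite of a finite \'etale map and a power of Frobenius. Frobenius pullback is an equivalence on $F$-isocrystals and preserves slopes. So by adjunction we get a morphism $G|_V\to\nu_*\cE$, whose target is overconvergent with slopes $\geq1$. By (c), its kernel is an overconvergent subobject. The kernel is nonzero because $G$ has the slope $0$. By (d), it is all of $G|_V$. This proves the claim.

The lemma now follows from Lemma \ref{weights}, applied to the fibers.
\end{proof}

\begin{lem}\label{nonzero}
If the family is immersive at $\bar t$, then $\ell_e\neq0$ for some $e\in\Lambda\cap G_{\bar t}$.
\end{lem}

\begin{proof}
Let $\pi'$ be the projector of $H[1/p]$ onto $G'$. It is horizontal and kills $\wt e_0$. For $e\in\Lambda\cap G'_{\bar t}$, Lemma \ref{q} (1) gives
$$\wt e=\pi'\wt e=\pi'b_e\in H\otimes A[1/p].$$
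Hence $\ell_e\in A[1/p]$. The sum of $\Lambda\cap G_{\bar t}$ and $\Lambda\cap G'_{\bar t}$ has finite index in $\Lambda$. If the lemma failed, we would have $\ell_e\in A[1/p]$ for all $e\in\Lambda$. This contradicts Lemma \ref{q} (3).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

The projector onto $G$ commutes with Frobenius, so it preserves $P[1/p]$. Let $Q\subset P[1/p]$ be its image there. Then $Q$ contains $P_0$ by Lemma \ref{split}. By Lemma \ref{support} and Proposition \ref{point}, $Q$ satisfies the hypothesis of Proposition \ref{spread}. Combining that proposition with Lemma \ref{nonzero}, we find $e\in\Lambda$ such that
$$\ell_e\neq0,\qquad\sigma(\ell_e)=p\ell_e.$$
If $\cX_t$ is the canonical lift, then $\ell_e(t)=0$ by Lemma \ref{can}. So $t=t_\sigma$ by Lemma \ref{rigid} (1).

In Conjecture \ref{Fuconj}, such a $t$ is assumed to exist. It follows that $t_\sigma$ is the one and only parameter of the canonical lift. It is also the only fixed point of $\sigma$ above $\bar t$, and the conjecture follows. \qed

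\begin{proof}[Proof of Corollary \ref{attractor}]
A sub-$F$-isocrystal without the slope $d-1$ is orthogonal to $\Lambda$. So $\ell_e(t)=0$ for all $e\in\Lambda$. Apply Lemma \ref{can} and Theorem \ref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

We repeat the construction in Lemma \ref{support} in characteristic $0$. Let $D\subset\cX$ be the complement of a dense open subset over which $Y$ is finite and surjective. Resolve the components of its generic fiber over $\mathbf S$, and spread out. We obtain a dense open $\mathbf V\subset\mathbf S$ and a smooth projective $\mathbf V$-scheme $\cD$ of relative dimension $\leq d-1$ that surjects onto $D_{\mathbf V}$.

Discard the prime $2$, the primes dividing $N$, and the primes for which $\mathbf V_{\BF_p}$ is empty. The Hodge cohomology is locally free over $\mathbf S_\BQ$. So after discarding finitely many more primes, Assumption \ref{setup} holds for $S$.

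Let $t$ be an excellent point whose reduction lies in $\mathbf V$. Let $N_t\subset H_t[1/p]$ be the space of classes that are primitive for a relatively ample line bundle and restrict to zero on $\cD_t$. It is stable under $\varphi$. It contains $\omega_t$, since $\cD_t$ has no nonzero $d$-forms and $\Fil^{d+1}H^{d+2}_\dR(\cX_t)=0$.

After embedding $W[1/p]$ in $\mathbb C$, the space $N_t$ comes from a rational Hodge substructure of the primitive cohomology. By the Hodge--Riemann relations, the cup product is nondegenerate on it. Hence
$$H_t[1/p]=N_t\oplus N_t^\perp$$
as $F$-isocrystals. On the part of $N_t$ of slopes $<2$, the identity \eqref{pointid} holds by Lemma \ref{weights} and Proposition \ref{point}. On $N_t^\perp$, both of its sides vanish. So Proposition \ref{spread} applies with $Q=P[1/p]$, and
$$\sigma(\ell_e)=p\ell_e\qquad\text{for all }e\in\Lambda.$$

By Lemma \ref{rigid} (1), all $\ell_e$ vanish at $t_\sigma$. Then (1) follows from Lemma \ref{can}.

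For (2), choose $e_1\in\Lambda$ as in Lemma \ref{q} (3). By Lemma \ref{rigid} (2), $\ell_e=c_e\ell_{e_1}$ with $c_e\in\BQ_p$. Comparing derivatives at $s=0$ gives $c_e\in\BZ_p$. Thus $A=W[[q_{e_1}-1]]$, $q_e=q_{e_1}^{c_e}$ and $\sigma(q_e)=q_e^p$ for all $e\in\Lambda$. This is (2). \qed

\section{Obstructions modulo \texorpdfstring{$p^2$}{p2}}\label{obstructions}

We keep the notation of Theorem \ref{modp2}. Put $\alpha=T(t)$, and write $\alpha=T(t_\sigma)+p\delta$ with $\delta\in\BZ_p$. We compute each obstruction in terms of $\delta$.

\subsection{The Dwork obstruction}

Since $\alpha^p\equiv\alpha$ modulo $p$, the Cartier operator acts on the specialization of $CY(g)$ at $T=\alpha$. The coefficient $\lambda_1(t)$ is defined by
$$\cC(1/f_t)\equiv\lambda_0(t)/f_t+\lambda_1(t)\,\theta(1/f)_t\pmod{\cF_2}.$$

\begin{lem}\label{dwork}
We have $\lambda_1(t)\equiv-p\lambda(t)\delta/\alpha\pmod{p^2}$.
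\end{lem}

\begin{proof}
Let $\beta$ be the value of $\sigma(T)$ at $t$. The derivative of $\sigma(T)$ is divisible by $p$, so $\beta\equiv T(t_\sigma)=\alpha-p\delta$ modulo $p^2$. By \eqref{BVexc}, $\cC(1/f_t)\equiv\lambda(t)/(1-\beta g)$ modulo $\cF_2$.

Taylor expansion identifies the specializations of $CY(g)$ at parameters that are congruent modulo $p$. It does not change Laurent expansions, so it respects $\cC$ and $\cF_2$. We have
$$\frac1{1-\beta g}=\sum_{j\geq0}\frac{(\beta-\alpha)^j}{j!}\Bigl(\frac{d}{dT}\Bigr)^j\Bigl(\frac1f\Bigr)\Big|_{T=\alpha}.$$
The derivatives lie in the module, and the terms with $j\geq2$ are divisible by $p^2$ since $p$ is odd. So $\lambda_1(t)\equiv\lambda(t)(\beta-\alpha)/\alpha$ modulo $p^2$.
\end{proof}

This agrees with the value found in \cite{Fu} for the Hulek--Verrill family.

\subsection{Proof of Theorem \ref{modp2}}

Write $x=ce_0+y+z$ according to \eqref{NH}, and put $w=\pair{\omega_t}{e_0}\in W^\times$. The identity \eqref{globalid} holds on $P_0$ by the first part of \S\ref{proofmain}, which does not use immersivity. It gives $w/F(w)\equiv\lambda(t)$ modulo $p$.

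Since $p$ is odd, $\varphi(\Fil^2)$ is divisible by $p^2$. As $\varphi z$ is divisible by $p^2$, the theorem of Mazur and Ogus, applied twice, gives
$$z\in\Fil^2+p\Fil^1+p^2H^d_\cris(X/W),$$
for the Hodge filtration of $\cX_t$. So $\pair{\omega_t}z\in p^2W$. Also $\pair{\omega_t}{\Lambda}\subset pW$. From $\pair{\omega_t}x=0$ we get $c\in pW$ and $cw\equiv-\pair{\omega_t}y$ modulo $p^2$. Since $\varphi y\in p\Lambda\otimes W$, it follows that
\begin{equation}\label{cr1}
\pair{\omega_t}{\varphi x}\equiv F(c)\,w\equiv-\lambda(t)\,F\pair{\omega_t}y\pmod{p^2}.
\end{equation}

By hypothesis and Lemma \ref{can}, the function $\pair\omega{\wt y}$ vanishes at $t_\sigma$. All its derivatives with respect to $T$ are integral there. So Taylor's formula gives
\begin{equation}\label{cr2}
\pair{\omega_t}y\equiv\frac{p\delta}\alpha\pair{(\nabla_\theta\omega)_t}y\equiv\frac{p\delta}\alpha\pair{(\nabla_\theta\omega)_t}x\pmod{p^2}.
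\end{equation}
The second congruence holds because $x-y\in\Fil^2$ modulo $p$ and $\nabla_\theta\omega\in\Fil^{d-1}$. The last term of \eqref{cr2} lies in $\BZ_p$, so it is fixed by $F$. The theorem follows from \eqref{cr1}, \eqref{cr2} and Lemma \ref{dwork}. \qed

\appendix
\section{Two lemmas on rigid cohomology}

Both lemmas are standard. We include proofs for the reader's convenience.

\subsection{Boundedness}

\begin{lem}\label{bounded}
In the notation of the proof of Proposition \ref{point}, the map $B_\rho\to H^n_\rig(U)$ takes bounded sets to bounded sets.
\end{lem}

\begin{proof}
Let $\theta_i=x_i\,\partial/\partial x_i$. The group $H^n_\rig(U)$ is the direct limit of $B_\varrho/\sum_i\theta_iB_\varrho$ as $\varrho\to1$, and it is finite dimensional \cite{Ber}. Choose $\varrho_0\leq\rho$ and a subspace $V\subset B_{\varrho_0}$ that maps isomorphically onto it. For $1<\varrho\leq\varrho_0$ in $p^\BQ$, consider the Banach space
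$$E_\varrho=\Bigl\{(b,v,h)\in B_\rho\times V\times B_\varrho^n:\ b=v+\sum_i\theta_ih_i\ \text{in }B_\varrho\Bigr\}.$$
The images of these countably many spaces cover $B_\rho$. By Baire's theorem, one image is not meager. By the open mapping theorem, the corresponding map $E_\varrho\to B_\rho$ is surjective and open. So a bounded set of $b$'s is represented by a bounded set of $v$'s.
\end{proof}

\subsection{Weights}

The next lemma is the $p$-adic form of an argument of Deligne in mixed Hodge theory.

\begin{lem}\label{weights}
Let $X$ be smooth and proper over $k$, and $D\subset X$ closed. Let $D_0\to D$ be a surjection with $D_0$ smooth and projective. A class in $H^d_\rig(X)$ that restricts to zero on $D_0$ lies in the image of $H^d_{\rig,c}(X\setminus D)$.
\end{lem}

\begin{proof}
We may work over a finite field. By \cite{dJ}, $D_0$ is the first term of a proper hypercovering $D_\bullet\to D$ by smooth projective schemes. Cohomological descent \cite{Tsu} gives a spectral sequence
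$$E_1^{ij}=H^j_\rig(D_i)\Rightarrow H^{i+j}_\rig(D).$$
By purity \cite{KM}, the kernel of $H^d_\rig(D)\to H^d_\rig(D_0)$ has weights $<d$. The kernel of $H^d_\rig(X)\to H^d_\rig(D_0)$ is pure of weight $d$ by \cite{CLS}, so it maps to zero in $H^d_\rig(D)$. We conclude by the exact sequence $H^d_{\rig,c}(X\setminus D)\to H^d_\rig(X)\to H^d_\rig(D)$.
\end{proof}

\end{document}
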